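\documentclass[letterpaper,10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\CycSp}{\mathbf{CycSp}}
\newcommand{\TCart}{\mathbf{TCart}}
\newcommand{\Cart}{\mathrm{Cart}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\map}{\mathbf{Map}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\heart}{\heartsuit}
\newcommand{\Tp}{(\mathrm{T}_p)}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
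\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The Cartier ring and integral cyclotomic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We identify the heart of the $t$-structure on integral cyclotomic spectra with the category of derived $V$-complete modules over Cartier's ring of endomorphisms of the big Witt vectors, and we embed bounded below cyclotomic spectra fully faithfully into the modules over a connective ring spectrum. The modules carry no topology and no infinite sums as extra structure. The reason is that the object corepresenting $\TR$ is a countable sum of copies of itself. We also determine the bases over which the boundedness hypothesis can be dropped after $p$-completion, and show that $\THH(\ZZ)$ is one of them.

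\paragraph{Mathematics Subject Classification 2020.} 14L05, 19D55, 55P42, 13F35.
\end{abstract}

\tableofcontents

\section{Introduction}

Cyclotomic spectra go back to B\"okstedt, Hsiang, and Madsen~\cite{BHM}. In the formulation of Nikolaus and Scholze~\cite{NS}, a cyclotomic spectrum is a spectrum $X$ with $S^1$-action and an equivariant map $\varphi_p\colon X\to X^{tC_p}$ for every prime $p$. Antieau and Nikolaus~\cite{AN} put a $t$-structure on these objects. For the variant $\CycSp_p$ with a single Frobenius, they proved that the heart consists of the derived $V$-complete $p$-typical Cartier modules, and that $\TR$ embeds the bounded below objects fully faithfully into topological Cartier modules~\cite[Theorems~1 and~9]{AN}. These theorems have two restrictions: they concern one prime, and they concern bounded below objects. We remove the first, and we determine when the second can be removed $p$-adically.

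\subsection{Statement of results}

Let $R$ be a commutative ring. The {\bf Cartier ring} $\Cart(R)$ is the endomorphism ring of the group scheme of big Witt vectors over $R$. Its elements are the sums
\begin{equation}\label{eq:normal}
\sum_{m,n\geq 1}V_m[a_{mn}]F_n,\qquad a_{mn}\in R,
\end{equation}
where for each $m$ only finitely many $a_{mn}$ are nonzero. The sums involving only $m>N$ form a right ideal $I_N$. We call an abstract left $\Cart(R)$-module $M$ {\bf derived $V$-complete} if
\[
M\longrightarrow \mathrm{R}\!\lim_N\big(\Cart(R)/I_N\otimes^{\mathrm L}_{\Cart(R)}M\big)
\]
is an equivalence. For the $p$-typical Cartier ring the analogous right ideals are freely generated by the powers of $V$, and the formula gives the condition used in~\cite{AN}.

Write $\CycSp$ for the $\infty$-category of cyclotomic spectra with Frobenius maps at all primes, and $\CycSp_A$ for the left modules over a connective $\EE_1$-algebra $A$ in it.

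\begin{maintheorem}[see Theorem~\ref{thm:heart}]\label{mt:heart}
The functor $\pi_0\TR$ identifies $\CycSp^\heart$ with the full subcategory of derived $V$-complete left $\Cart(\ZZ)$-modules. More generally, if $R$ is a connective $\EE_\infty$-ring, it identifies $\CycSp_{\THH(R)}^\heart$ with the full subcategory of derived $V$-complete left $\Cart(\pi_0R)$-modules.
\end{maintheorem}

The integral case is left open in~\cite[Remark~2.5]{AN}. McCandless~\cite{McC} defined integral topological Cartier modules, with operators $F_n$ and $V_n$ for all $n$. The closest earlier work is by Krause, McCandless, and Nikolaus~\cite{KMN}. Following Kaledin, they encode infinite sums $\sum_iV_{n_i}x_i$ as additional structure on $\TR$, and in this way they describe uniformly bounded below polygonic spectra. They also announce a description of cyclotomic spectra and of the heart based on these ideas~\cite[Section~1.3]{KMN}, which to our knowledge has not appeared.

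Theorem~\ref{mt:heart} says more than that such a description exists. Over $\Cart(\ZZ)$ the infinite sums are determined by the module structure and are preserved by every linear map. Completeness is therefore a property, just as it is at one prime. The choice of ring matters: the operators $F_n$ and $V_n$, even together with the scalars $\WW(\ZZ)$, do not give a fully faithful functor (Example~\ref{ex:notfull}).

There is a spectral form of the theorem. Let $E_A$ be the ring spectrum of natural operations on $\TR\colon\CycSp_A\to\Sp$. It is connective and comes with a tower of right modules $E_A^{[N]}$, which correspond to the Witt vectors of length $N$. A superscript $-$ denotes bounded below objects.

\begin{maintheorem}[see Theorems~\ref{thm:embedding} and~\ref{thm:heart}]\label{mt:embedding}
For every connective $\EE_1$-algebra $A$ in $\CycSp$, the functor
\[
\TR\colon\CycSp_A^-\longrightarrow\Mod_{E_A}^-
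\]
is fully faithful and $t$-exact. Its image consists of the modules $M$ with $M\simeq\lim_NE_A^{[N]}\otimes_{E_A}M$. If $A=\THH(R)$ for a connective $\EE_\infty$-ring $R$, then $\pi_0E_A\cong\Cart(\pi_0R)$, and $M$ is in the image if and only if every $\pi_iM$ is derived $V$-complete.
\end{maintheorem}

An uncompleted $p$-typical analogue of $E_A$ was proposed in~\cite[Remark~3.13]{AN} and computed by Bals~\cite{Bals}.

\begin{maincorollary}[see Corollary~\ref{cor:formal}]\label{mt:formal}
For every commutative ring $R$, commutative formal Lie groups over $R$ form a full subcategory of $\CycSp_{\THH(R)}^\heart$. Every $\Cart(R)$-linear map between their Cartier modules is continuous.
\end{maincorollary}

Compare~\cite[Example~14]{AN} for formal $p$-divisible groups over perfect fields. Antieau and Riggenbach~\cite{AR} develop a synthetic version of the $p$-typical theory, and use it to treat formal $p$-divisible groups over smooth algebras in characteristic $p$.

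We turn to boundedness. It cannot be dropped in general~\cite[Section~5.3]{AN}, because the Tate orbit lemma fails for unbounded spectra. The next theorem shows that, $p$-adically, a single ring spectrum measures the failure. Here $\TR(X;p)/V\to X$ is the counit of the $p$-typical adjunction of~\cite{AN}.

\begin{maintheorem}[see Theorems~\ref{thm:unbounded} and~\ref{thm:integers}]\label{mt:unbounded}
Let $A$ be a connective $\EE_1$-algebra in $\CycSp$ and let $p$ be a prime. The following are equivalent:
\begin{enumerate}
\item[{\rm (a)}] $\TR\colon\CycSp_A\to\Mod_{E_A}$ is fully faithful on all $p$-complete objects, bounded or not;
\item[{\rm (b)}] $\TR(X;p)/V\to X$ is an equivalence modulo $p$ for every $X\in\CycSp_A$;
\item[{\rm (c)}] $(A^{tC_p})^{tC_p}/p\simeq 0$.
\end{enumerate}
These conditions hold for $A=\THH(\ZZ)$ and every $p$.
\end{maintheorem}

In particular, $\THH$ of an arbitrary dg category over $\ZZ$ is $p$-adically the quotient of its $p$-typical $\TR$ by the Verschiebung.

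\subsection{Idea of proofs: a generator which absorbs its sums}

By work of Blumberg--Mandell~\cite{BM} and McCandless~\cite{McC}, the functor $\TR$ is corepresented by the reduced topological Hochschild homology $P$ of $\Sph[t]$. Operations on $\TR$ with countably many inputs are thus maps $P\to\bigoplus_{k\geq1}P$. Our main observation turns them into operations with one input.

\begin{maintheorem}[see Theorem~\ref{thm:absorb}]\label{mt:absorb}
There is an equivalence $P\simeq\bigoplus_{k\geq1}P$ of cyclotomic spectra.
\end{maintheorem}

It follows that $\WW\cong\prod_{k\geq1}\WW$ as group schemes over $\ZZ$. Over $\ZZ_{(p)}$ this is a consequence of the classical $p$-typical decomposition, which is not available over $\ZZ$. Instead we use that the $n$th ghost component of a class in $\pi_0\TR$ can be moved by any multiple of $n$. The difference of two consecutive ghost components can therefore be prescribed freely, and so every connective cyclotomic spectrum with countable $\pi_0$ is a quotient of $P$.

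It is a general principle, going back to Isbell and developed by Positselski and \v{S}\v{t}ov\'{\i}\v{c}ek, that a sufficiently large sum of copies of a projective generator embeds a locally presentable abelian category into a module category; see~\cite{Pos}. Theorem~\ref{mt:absorb} says that $P$ is already sufficiently large, and a stable version of that principle gives full faithfulness. It also shows that countable products of copies of $\Cart(R)$ are free of rank one. Hence the infinite Koszul complex on the operators $V_p$ consists of finitely generated free modules, and this lets us recognize the image in terms of derived $V$-completeness.

\paragraph{Outline.} Section~\ref{sec:tr} studies the tower for $\TR$ and proves Theorem~\ref{mt:absorb}. Section~\ref{sec:ring} constructs the embedding into $E_A$-modules, and Section~\ref{sec:heart} identifies the heart. Section~\ref{sec:unbounded} treats unbounded objects.

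\paragraph{Conventions.} We use $\CycSp$ as defined in~\cite[Section~II.1]{NS}, with the tensor product of~\cite[Construction~IV.2.1]{NS}. The forgetful functor to spectra is conservative and symmetric monoidal, and it preserves colimits. Throughout, $A$ is a connective $\EE_1$-algebra in $\CycSp$. An object of $\CycSp_A$ is connective in the cyclotomic $t$-structure if its underlying spectrum is connective, and the functor $\CycSp_A\to\CycSp$ is $t$-exact~\cite[Variant~2.4 and Proposition~A.15]{AN}. In contrast to~\cite{AN}, $\TR$ means the integral theory.

\paragraph{Notation.} We write $\map$ for mapping spectra, $X/p$ for the cofiber of $p$, and $X^{(J)}$ for a sum of copies of $X$ indexed by a set $J$. We put $\omega=\{1,2,\dots\}$. Modules are left modules unless stated otherwise.

\section{$\TR$ and the cyclotomic $t$-structure}\label{sec:tr}

In this section we show that $P$ is a projective generator for connective cyclotomic spectra, and that it is a countable sum of copies of itself.

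\subsection{The tower for $\TR$}

The augmentation $t\mapsto0$ gives a splitting $\THH(\Sph[t])\simeq\Sph\oplus P$ in $\CycSp$, where
\[
P=\bigoplus_{n\geq1}\Sigma^\infty_+S^1/C_n .
\]
The class $t^n$ generates $\pi_0$ of the $n$th summand. On that summand $\varphi_p$ is induced by the $p$th root $S^1/C_n\cong(S^1/C_{pn})^{C_p}$, followed by the map $\can$ from homotopy fixed points to the Tate construction. The formula for mapping spectra in~\cite[Proposition~II.1.5]{NS} gives
\begin{equation}\label{eq:tr}
\TR(X):=\map_{\CycSp}(P,X)\simeq\fib\Big(\prod_{n\geq1}X^{hC_n}\longrightarrow\prod_{n\geq1}\prod_{p\mid n}(X^{tC_p})^{hC_{n/p}}\Big),
\end{equation}
where the $(n,p)$-component of the map is $\can(x_n)-\varphi_p^{hC_{n/p}}(x_{n/p})$; see~\cite[Section~1.1]{KMN}.

Let $\TR^{[N]}(X)$ be the fiber obtained by restricting both products to $n\leq N$. Then $\TR^{[0]}(X)=0$, $\TR^{[1]}(X)=X$, and $\TR(X)\simeq\lim_N\TR^{[N]}(X)$. The fiber of $\TR^{[n]}(X)\to\TR^{[n-1]}(X)$ is
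\[
\gr^n(X)=\fib\Big(X^{hC_n}\xrightarrow{\can}\prod_{p\mid n}(X^{tC_p})^{hC_{n/p}}\Big).
\]
For $n\leq N$, the {\bf ghost map} $w_n\colon\TR^{[N]}(X)\to X$ is the projection to $X^{hC_n}$ followed by the map to $X$. For a map $x\colon P\to X$ we have $w_n(x)=x_*(t^n)$ in $\pi_0X$.

For each prime $p\mid n$, the $C_n$-norm factors as $X_{hC_n}\to(X_{hC_p})^{hC_{n/p}}\to X^{hC_n}$. The first map is the $C_{n/p}$-norm of $X_{hC_p}$, and the middle term is the fiber of $X^{hC_n}\to(X^{tC_p})^{hC_{n/p}}$. These factorizations give a natural lift of the norm,
\[
\nu_n\colon X_{hC_n}\longrightarrow\gr^n(X).
\]
That $\nu_n$ is an equivalence for bounded below $X$ is a standard extension of~\cite[Lemma~II.4.1]{NS}. We give the argument in a form which also applies in Section~\ref{sec:unbounded}.

\begin{definition}
A spectrum $X$ with $S^1$-action {\bf satisfies $\Tp$} if $\big((X_{hC_p})^{hC_{p^j}}\big)^{tC_p}/p\simeq0$ for all $j\geq0$.
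\end{definition}

\begin{lemma}\label{lem:layers}
If $X$ satisfies $\Tp$, then every $\nu_n$ is an equivalence modulo $p$. If $X$ is bounded below, then every $\nu_n$ is an equivalence.
\end{lemma}

\begin{proof}
For the first claim, replace $X$ by $X/p$. Integers prime to $p$ are then invertible on all spectra in sight, so Tate constructions for groups of order prime to $p$ vanish. If $p\nmid n$, then $\nu_n$ is the $C_n$-norm, which is an equivalence. If $p\mid n$, put $Z=X_{hC_p}$ and write $n/p=p^jm$ with $p\nmid m$. Then $\gr^n(X)\simeq Z^{hC_{n/p}}$ and $\nu_n$ is the norm of $Z$. By transitivity of norms, it is a composite of maps obtained by taking homotopy orbits of the $C_p$-norms of $Z^{hC_{p^i}}$ for $0\leq i<j$, followed by the $C_m$-norm of $Z^{hC_{p^j}}$. All of these are equivalences.

Now let $X$ be bounded below. The Tate orbit lemma~\cite[Lemma~I.2.1]{NS} says that $(Y_{hC_p})^{tC_p}\simeq0$ for bounded below $Y$ with $C_{p^2}$-action. By induction on $j$, it shows that $(X_{hC_p})^{hC_{p^j}}\simeq X_{hC_{p^{j+1}}}$ and that this spectrum has trivial Tate construction. So $X$ satisfies $\Tp$ for every $p$, and the cofiber of $\nu_n$ vanishes modulo $n$. This cofiber is the fiber of a map
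\[
X^{tC_n}\longrightarrow\prod_{p\mid n}(X^{tC_p})^{hC_{n/p}}.
\]
By~\cite[Lemma~I.2.6]{NS}, $X^{tC_n}$ is the limit of the spectra $(\tau_{\leq k}X)^{tC_n}$, each of which is killed by a power of $n$. Hence it is $n$-complete, and so is $X^{tC_p}$ for $p\mid n$. The cofiber of $\nu_n$ is therefore $n$-complete, and so it is zero.
\end{proof}

\begin{proposition}\label{prop:exact}
\begin{enumerate}
\item[{\rm (a)}] If $X\in\CycSp$ is connective, then $\TR(X)$ is connective, and the maps $\pi_0\TR^{[N]}(X)\to\pi_0\TR^{[N-1]}(X)$ and $\pi_0\TR(X)\to\lim_N\pi_0\TR^{[N]}(X)$ are surjective. In particular, $w_1\colon\pi_0\TR(X)\to\pi_0X$ is surjective.
\item[{\rm (b)}] The functor $\TR\colon\CycSp_A\to\Sp$ is $t$-exact, is conservative on bounded below objects, and preserves $\omega_1$-filtered colimits.
\end{enumerate}
\end{proposition}

\begin{proof}
The layers $\gr^n(X)\simeq X_{hC_n}$ are connective, so (a) follows from the Milnor sequence. This gives right $t$-exactness. Left $t$-exactness holds because $\TR$ is corepresented by the connective object $A\otimes P$. If $X\neq0$ is bounded below, then by (a) its lowest nonzero homotopy group is a quotient of a homotopy group of $\TR(X)$. Finally,~\eqref{eq:tr} builds $\TR(X)$ from $X$ by colimits and countable limits, and countable limits of spectra commute with $\omega_1$-filtered colimits.
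\end{proof}

\subsection{Prescribing ghost components}

\begin{lemma}\label{lem:ghost}
Let $X$ be a connective cyclotomic spectrum and let $y_1,y_2,\ldots\in\pi_0X$. There is a class $x\in\pi_0\TR(X)$ such that $w_{2k+1}(x)-w_{2k}(x)=y_k$ for all $k\geq1$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:exact}(a), it suffices to find compatible classes $x_k\in\pi_0\TR^{[2k+1]}(X)$ such that $x_k$ satisfies the first $k$ equations. Put $x_0=0$. For $k\geq1$, let $x'$ be any lift of $x_{k-1}$, and put
\[
z=y_k-w_{2k+1}(x')+w_{2k}(x').
\]
All proper divisors of $2k$ and $2k+1$ are at most $2k-1$. So the fiber of $\TR^{[2k+1]}(X)\to\TR^{[2k-1]}(X)$ is the product $\gr^{2k}(X)\times\gr^{2k+1}(X)$. Since $S^1$ is connected, the composite $X\to X_{hC_n}\to X^{hC_n}\to X$ is multiplication by $n$ on homotopy groups. Applying $\nu_{2k}$ and $\nu_{2k+1}$ to $z$ thus gives a class $\xi$ in the fiber with $w_{2k}(\xi)=2kz$ and $w_{2k+1}(\xi)=(2k+1)z$. Take $x_k=x'+\xi$.
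\end{proof}

\begin{theorem}\label{thm:absorb}
There is an equivalence $P^{(\omega)}\simeq P$ in $\CycSp$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:ghost} to an enumeration $y_1,y_2,\ldots$ of the countable group $\pi_0P^{(\omega)}$. We obtain a map $P\to P^{(\omega)}$ sending $t^{2k+1}-t^{2k}$ to $y_k$. It is surjective on $\pi_0$, so its fiber $K$ is connective. The boundary map $P^{(\omega)}\to K[1]$ is an element of $\prod_\omega\pi_{-1}\TR(K)$, which is zero by Proposition~\ref{prop:exact}. Hence $P\simeq K\oplus P^{(\omega)}$, and the Eilenberg swindle gives
\[
P\simeq K\oplus P^{(\omega)}\simeq K\oplus P^{(\omega)}\oplus P^{(\omega)}\simeq P\oplus P^{(\omega)}\simeq P^{(\omega)}.\qedhere
\]
\end{proof}

For the rest of the paper we fix such an equivalence $e\colon P^{(\omega)}\to P$. Let $e_k\colon P\to P$ be its restriction to the $k$th summand, and let $f_k\colon P\to P$ be $e^{-1}$ followed by the $k$th projection.

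\section{The topological Cartier ring}\label{sec:ring}

In this section we embed $\CycSp_A^-$ into a category of module spectra and give two descriptions of the image.

\subsection{Summable modules}

Put $Q=A\otimes P$, so that $\TR(X)\simeq\map_{\CycSp_A}(Q,X)$ for $X\in\CycSp_A$. The {\bf topological Cartier ring} of $A$ is
\[
E=E_A=\map_{\CycSp_A}(Q,Q)^{\mathrm{op}}.
\]
Its underlying spectrum $\TR(Q)$ is connective. It acts on $\TR(X)$ on the left by $\theta\cdot x=x\circ\theta$, and we have an adjunction
\[
L=Q\otimes_E(-)\colon\Mod_E\rightleftarrows\CycSp_A\colon\TR.
\]
Both functors preserve connective objects. We regard $e_k$ and $f_k$ as elements of $\pi_0E$, where they satisfy $e_kf_l=\delta_{kl}$.

\begin{definition}
A module $M$ over $E$ or over $\pi_0E$ is {\bf summable} if the map $(e_k)_k\colon M\to\prod_\omega M$ is an equivalence.
\end{definition}

The summable $E$-modules form a stable subcategory, and an $E$-module is summable if and only if its homotopy groups are. Since $e$ is an equivalence, $\TR(X)$ is summable for every $X$.

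\begin{lemma}\label{lem:free}
For every set $J$ and every summable $E$-module $M$, restriction along $E^{(J)}\to\TR(Q^{(J)})$ is an equivalence
\[
\map_E(\TR(Q^{(J)}),M)\simeq\prod_JM.
\]
\end{lemma}

\begin{proof}
This is clear for finite $J$. For $J=\omega$, the map $e$ identifies $\TR(Q^{(\omega)})$ with $E$ and takes the $k$th generator to $e_k$. The restriction map becomes $(e_k)_k\colon M\to\prod_\omega M$, which is an equivalence. For general $J$, Proposition~\ref{prop:exact}(b) shows that $\TR(Q^{(J)})$ is the colimit of the modules $\TR(Q^{(J')})$ over the countable subsets $J'\subseteq J$, and we pass to the limit.
\end{proof}

\begin{proposition}\label{prop:summable}
The functor $\TR$ is an equivalence from $\CycSp_A^-$ to the full subcategory of summable modules in $\Mod_E^-$.
\end{proposition}

\begin{proof}
Let $c(X)$ be the cofiber of the counit $L\TR(X)\to X$. The functor $c$ is exact and preserves connective objects. For any $Y$, the composite
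\[
\map_{\CycSp_A}(Q^{(J)},Y)\to\map_E(\TR(Q^{(J)}),\TR(Y))\to\prod_J\TR(Y)
\]
is an equivalence, and so is the second map by Lemma~\ref{lem:free}. Hence the first map is an equivalence, which means that $c(Q^{(J)})\simeq0$.

Let $X$ be connective. By Proposition~\ref{prop:exact}(a), there is a map $Q^{(J)}\to X$ which is surjective on $\pi_0$. Its fiber $X'$ is connective, and $c(X)\simeq c(X')[1]$. Repeating this with $X'$, we find that the spectrum $c(X)$ is $n$-connective for all $n$, so it is zero. Thus $\TR$ is fully faithful on $\CycSp_A^-$.

Next let $u(M)$ be the cofiber of the unit $M\to\TR(LM)$. The functor $u$ is exact and preserves connective objects, and $u(\TR(Q^{(J)}))\simeq0$ by the triangle identity. Let $M$ be connective and summable. Choose a map $E^{(J)}\to M$ which is surjective on $\pi_0$, and extend it to $\TR(Q^{(J)})$ by Lemma~\ref{lem:free}. The fiber $M'$ of the extension is connective and summable, and $u(M)\simeq u(M')[1]$. As before, $u(M)\simeq0$.
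\end{proof}

\subsection{$V$-complete modules}

By functoriality, $E^{[N]}=\TR^{[N]}(Q)$ is a tower of right $E$-modules with limit $E$. For an $E$-module $M$ we put
\[
M^\wedge_V=\lim_NE^{[N]}\otimes_EM,
\]
and we call $M$ {\bf $V$-complete} if $M\to M^\wedge_V$ is an equivalence.

\begin{lemma}\label{lem:unit}
The unit factors naturally as $M\to M^\wedge_V\to\TR(LM)$. The second map is an equivalence if $M$ is bounded below. It is an equivalence modulo $p$ if $LM$ satisfies $\Tp$.
\end{lemma}

\begin{proof}
An exact functor $H\colon\Mod_E\to\Sp$ has an assembly map $H(E)\otimes_EM\to H(M)$. It is natural in $H$, and it is an equivalence if $H$ preserves colimits. Naturality along $M\to\TR(LM)\to\TR^{[N]}(LM)$ gives the factorization. To analyze the second map, it suffices to consider the assembly maps of the layers $\gr^n\circ L$. The transformation $\nu_n$ compares these with the assembly maps of the functors $(L(-))_{hC_n}$, which preserve colimits. Now apply Lemma~\ref{lem:layers} to $LE=Q$ and to $LM$.
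\end{proof}

\begin{theorem}\label{thm:embedding}
The functor $\TR\colon\CycSp_A^-\to\Mod_E^-$ is fully faithful and $t$-exact. For $M\in\Mod_E^-$, the following are equivalent: $M$ is in the image; $M$ is $V$-complete; every $\pi_iM$ is summable. The functor $\pi_0\TR$ identifies $\CycSp_A^\heart$ with the full subcategory of summable $\pi_0E$-modules.
\end{theorem}

\begin{proof}
The first two claims follow from Propositions~\ref{prop:exact} and~\ref{prop:summable} and Lemma~\ref{lem:unit}. Since $\TR$ is $t$-exact and conservative on $\CycSp_A^-$, a bounded below object $X$ is in the heart if and only if $\TR(X)$ is discrete. This gives the last claim.
\end{proof}

\section{The heart}\label{sec:heart}

We now take $A=\THH(R)$ and translate Theorem~\ref{thm:embedding} into the language of Cartier theory. Except in Theorem~\ref{thm:heart}, $R$ is a discrete commutative ring.

\subsection{The Cartier ring}

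We use the following classical facts about $C=\Cart(R)$; see~\cite{Cartier}, \cite[Chapter~III]{Zink}, or~\cite{Chai}. Every element has a unique expression~\eqref{eq:normal}, and $V_1=1$ and $V_mV_n=V_{mn}$. The right ideals $C=I_0\supseteq I_1\supseteq\cdots$ make $C$ a complete and separated topological ring, functorially in $R$. Left multiplication by $V_n$ induces an isomorphism of right modules
\begin{equation}\label{eq:graded}
C/I_1\cong I_{n-1}/I_n.
\end{equation}
Finally, $C$ acts naturally on the big Witt vectors $\WW(R')$ of commutative $R$-algebras $R'$, through the usual Verschiebung, Teichm\"uller, and Frobenius operators.

The next lemma is due to Hesselholt and Madsen~\cite[Addendum~3.3]{HM}. We include a proof for the model~\eqref{eq:tr}. Write $\WW_N$ for the big Witt vectors of length $N$.

\begin{lemma}\label{lem:witt}
There is a natural isomorphism $\pi_0\TR(\THH(R))\cong\WW(R)$ under which $w_n$ is the $n$th ghost component.
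\end{lemma}

\begin{proof}
Let $\iota_k\in\pi_0P^{hC_k}$ be the components of the identity of $P$, and fix $m\geq1$. Define $x_n\in\pi_0P^{hC_n}$ to be the transfer of $\iota_k$ if $n=mk$, and zero if $m\nmid n$. We check that $\can(x_n)=\varphi_p^{hC_{n/p}}(x_{n/p})$ for $p\mid n$. If $m\nmid n$, both sides are zero. If $n=mk$ and $p\mid k$, the equation is the transfer of the one for $\iota_k$. If $n=mk$ and $p\nmid k$, then $x_{n/p}=0$, and $\can(x_n)=0$ because the transfer from $C_k$ to $C_{pk}=C_p\times C_k$ factors through $(P_{hC_p})^{hC_k}$. So $(x_n)$ lifts to $\pi_0\TR(P)$. For $a\in R$, its image under $t\mapsto a$ has $n$th ghost component $ma^{n/m}$ if $m\mid n$, and zero otherwise. These are the ghost components of $V_m[a]$.

Put $T_N(R)=\pi_0\TR^{[N]}(\THH(R))$. Lemma~\ref{lem:layers} gives exact sequences
\[
R\xrightarrow{\,j\,}T_N(R)\to T_{N-1}(R)\to0
\]
with $w_N\circ j=N$. The groups $\WW_N(R)$ lie in sequences of the same kind, with $j(a)=V_N[a]$. Suppose that $R$ is torsion free. By induction on $N$, the ghost maps embed both $T_N(R)$ and $\WW_N(R)$ in $R^N$, and either image contains $(0,\dots,0,b)$ exactly when $b\in NR$. The first paragraph shows that the image of $\WW_N(R)$ lies in that of $T_N(R)$, so by induction the two images agree.

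Both functors take a simplicial resolution by polynomial rings to a coequalizer. For $T_N$ this holds because $\THH$ preserves geometric realizations and, by Lemma~\ref{lem:layers}, so does $\TR^{[N]}$ on connective objects. We obtain natural isomorphisms $T_N(R)\cong\WW_N(R)$ for all $R$, compatible with $j$, with restriction, and with the ghost maps. In particular $j$ is injective. The tower $\pi_1\TR^{[N]}(\THH(R))$ therefore has surjective transition maps, and the Milnor sequence completes the proof.
\end{proof}

\begin{proposition}\label{prop:cartier}
There is a natural isomorphism of rings $\pi_0E_{\THH(R)}\cong\Cart(R)$. Under it, the elements $f_k$ converge to zero.
\end{proposition}

\begin{proof}
Let $\End(\WW_R)$ be the ring of additive natural endomorphisms of $\WW$ on commutative $R$-algebras, and let $\WW(tR[t])$ be the kernel of $\WW(R[t])\to\WW(R)$. We first recall why the evaluation map
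\[
\End(\WW_R)\to\WW(tR[t]),\qquad\theta\mapsto\theta[t],
\]
is injective. If $\theta[t]=0$, then $\theta$ kills all Teichm\"uller elements. Since $\theta$ is a map of affine schemes, the image of $\theta(x)$ in $\WW_N$ depends only on the image of $x$ in some $\WW_d$. The latter becomes a sum of Teichm\"uller elements after a faithfully flat extension, over which a polynomial $1+a_1T+\dots+a_dT^d$ splits into factors $1-bT$. Hence $\theta=0$.

Both $\Cart(R)$ and, by Lemma~\ref{lem:witt}, $\pi_0E_{\THH(R)}$ admit ring maps to $\End(\WW_R)$. It suffices to show that in both cases the composite with evaluation is bijective. For $\Cart(R)$, the composite sends~\eqref{eq:normal} to $\sum V_m[a_{mn}t^n]$. It maps $I_{m-1}/I_m$ bijectively to the corresponding graded piece $tR[t]$ of $\WW(tR[t])$, so it is bijective by completeness.

For $\pi_0E_{\THH(R)}$, use the splitting $\THH(R[t])\simeq\THH(R)\oplus Q$. It shows that composition with the inclusion $\iota\colon Q\to\THH(R[t])$ is a bijection from $\pi_0\TR(Q)$ to $\WW(tR[t])$. This bijection is $\theta\mapsto\theta\cdot\iota$. The Witt vector $\iota$ has ghost components $t^n$. So $\iota=[t]$ for $R=\ZZ$, and then for all $R$ by naturality.

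For the last claim we may take $R=\ZZ$. Then $\theta\in I_N$ if and only if $w_n(\theta[t])=0$ for all $n\leq N$. For fixed $n$, the elements $w_n(f_k[t])=(f_k)_*(t^n)$ are the components of $(e^{-1})_*(t^n)\in\bigoplus_\omega\pi_0P$, so almost all of them vanish.
\end{proof}

\subsection{Derived $V$-complete modules}

\begin{lemma}\label{lem:product}
The map $(e_k)_k\colon C\to\prod_\omega C$ is an isomorphism of right $C$-modules and a homeomorphism. Its inverse is $(x_k)\mapsto\sum_kf_kx_k$. In particular, $\sum_kf_ke_k=1$.
\end{lemma}

\begin{proof}
The map is right linear and continuous. It is bijective because $C=\pi_0\TR(Q)$ is summable. Since $f_k\to0$ and the $I_N$ are right ideals, the sum converges and depends continuously on $(x_k)$. It is a right inverse because $e_kf_l=\delta_{kl}$.
\end{proof}

\begin{lemma}\label{lem:koszul}
Each right $C$-module $C/I_N$ has a resolution by free modules of finite rank.
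\end{lemma}

\begin{proof}
By~\eqref{eq:graded} and the horseshoe lemma, it suffices to treat $N=1$. Let $K_i=\prod_dC$, where $d$ runs over the squarefree positive integers with $i$ prime factors. Each $K_i$ is free of rank one, by Lemma~\ref{lem:product} when $i\geq1$. Define the Koszul differential by
\[
(\partial x)_d=\sum_{p\nmid d}(-1)^{s(p,d)}V_p\,x_{pd},
\]
where $s(p,d)$ is the number of prime factors of $d$ smaller than $p$. The sum converges because $V_pC\subseteq I_{p-1}$. The map $\partial$ is right linear, and $\partial^2=0$ because the $V_p$ commute.

The submodules $\Fil^nK_i=\prod_dI_{\lfloor n/d\rfloor}$ for $n\geq0$ form a complete filtration of $K_\bullet$ by subcomplexes. By~\eqref{eq:graded}, the quotient $\Fil^{n-1}/\Fil^n$ has one summand $V_{n/d}(C/I_1)\cong C/I_1$ for each squarefree $d\mid n$. It is the Koszul complex on identity maps of $C/I_1$, one for each prime dividing $n$, so it is acyclic for $n>1$. By completeness $\Fil^1K_\bullet$ is acyclic. Thus $K_\bullet$ resolves $K_\bullet/\Fil^1K_\bullet=C/I_1$.
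\end{proof}

\begin{proposition}\label{prop:complete}
A left $C$-module $M$ is summable if and only if it is derived $V$-complete.
\end{proposition}

\begin{proof}
In this proof all tensor products and limits are derived. Put $\Pi=\prod_\omega C$. It is a free right module on the element $(e_k)_k$, so $M$ is summable if and only if the natural map
\begin{equation}\label{eq:pi}
\Pi\otimes_CM\longrightarrow\prod_\omega M
\end{equation}
is an isomorphism.

Suppose that $M$ is summable. The product over $N$ of the resolutions of Lemma~\ref{lem:koszul} is a resolution of $\prod_NC/I_N$ by countable products of copies of $C$, and these are free. Applying~\eqref{eq:pi} in each degree gives
\[
\Big(\prod_NC/I_N\Big)\otimes_CM\simeq\prod_N\big(C/I_N\otimes_CM\big).
\]
Now tensor $M$ with the exact sequence $0\to C\to\prod_NC/I_N\xrightarrow{1-\mathrm{shift}}\prod_NC/I_N\to0$. We find that $M\simeq\lim_NC/I_N\otimes_CM$.

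Conversely, suppose that $M$ is derived $V$-complete. Since $C\cong\Pi$ is a homeomorphism, it identifies the tower of quotients $C/I_N$ of $C$, as a pro-object, with the tower of quotients $\prod_{k\leq N}C/I_N$ of $\Pi$. Therefore
\[
\Pi\otimes_CM\simeq\lim_N\prod_{k\leq N}\big(C/I_N\otimes_CM\big)\simeq\prod_{k}\lim_N\big(C/I_N\otimes_CM\big)\simeq\prod_kM.
\]
The $k$th component of this composite is induced by the $k$th projection of $\Pi$, so the composite is~\eqref{eq:pi}.
\end{proof}

We can now finish the proofs of Theorems~\ref{mt:heart} and~\ref{mt:embedding}.

\begin{theorem}\label{thm:heart}
Let $R$ be a connective $\EE_\infty$-ring. Then $\pi_0E_{\THH(R)}\cong\Cart(\pi_0R)$. A bounded below $E_{\THH(R)}$-module is $V$-complete if and only if its homotopy groups are derived $V$-complete. The functor $\pi_0\TR$ identifies $\CycSp^\heart_{\THH(R)}$ with the full subcategory of derived $V$-complete left $\Cart(\pi_0R)$-modules.
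\end{theorem}

\begin{proof}
The map $R\to\pi_0R$ has $1$-connective fiber. The same is then true of its tensor powers, and hence of $\THH(R)\to\THH(\pi_0R)$. Tensoring with $P$ and using Proposition~\ref{prop:exact}, we see that the ring map $E_{\THH(R)}\to E_{\THH(\pi_0R)}$ is an isomorphism on $\pi_0$. It preserves the elements $e_k$. Now combine Theorem~\ref{thm:embedding} with Propositions~\ref{prop:cartier} and~\ref{prop:complete}.
\end{proof}

The case $R=\Sph$ describes $\CycSp^\heart$.

\subsection{Formal groups}

Let $G$ be a commutative formal Lie group over $R$. Its module of curves $M=M_G$ is a left $C$-module. It is complete and separated for the filtration by the subgroups $M_N$ of curves which vanish modulo $t^{N+1}$. Every element of $C$ acts continuously, $I_NM\subseteq M_N$, and every element of $M_N$ is a convergent sum $\sum_{m>N}V_mx_m$. Cartier's theorem says that homomorphisms $G\to H$ correspond bijectively to continuous $C$-linear maps $M_G\to M_H$; see~\cite[Chapter~III]{Zink} or~\cite[Theorem~3.3]{Chai}.

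\begin{corollary}\label{cor:formal}
The module $M_G$ is derived $V$-complete, and every $C$-linear map $M_G\to M_H$ is continuous. Hence $G\mapsto M_G$ defines a fully faithful functor from commutative formal Lie groups over $R$ to $\CycSp^\heart_{\THH(R)}$.
\end{corollary}

\begin{proof}
For any sequence $(x_k)$ in $M$, the sum $y=\sum_kf_kx_k$ converges. The relations $e_kf_l=\delta_{kl}$ and $\sum_kf_ke_k=1$ show that this construction is inverse to $(e_k)_k$. So $M$ is summable, and hence derived $V$-complete. Moreover,
\[
\sum_{m>N}V_mx_m=\Big(\sum_{m>N}V_me_m\Big)y
\]
lies in $I_NM$. Thus $M_N=I_NM$, and linear maps preserve the filtrations. The last claim follows from Cartier's theorem and Theorem~\ref{thm:heart}.
\end{proof}

\begin{example}\label{ex:notfull}
A map between objects of $\CycSp^\heart$ can commute with all $F_n$, all $V_n$, and $\WW(\ZZ)$ without being a morphism. The curves on the additive formal group over a ring $\Lambda$ form the module $t\Lambda[[t]]$, with
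\[
V_n\sum c_mt^m=\sum c_mt^{mn},\qquad F_n\sum c_mt^m=\sum nc_{mn}t^m,\qquad a\sum c_mt^m=\sum w_m(a)c_mt^m
\]
for $a\in\WW(\ZZ)$. This module is summable over $\Cart(\Lambda)$, and hence over $\Cart(\ZZ)$. Take $\Lambda=\prod_p\FF_p/\bigoplus_p\FF_p$ and define
\[
h\colon t\ZZ[[t]]\to t\Lambda[[t]],\qquad h\Big(\sum_mc_mt^m\Big)=\sum_m(c_{mp}\bmod p)_p\,t^m.
\]
This map visibly commutes with $F_n$. It commutes with $V_n$ because the primes dividing $n$ can be ignored in $\Lambda$, and with $\WW(\ZZ)$ because $w_{mp}(a)\equiv w_m(a)$ modulo $p$. However, $h(t)=0$ while $h\big((\sum_mV_m)t\big)\neq0$. So $h$ is not $\Cart(\ZZ)$-linear.
\end{example}

\section{Unbounded cyclotomic spectra}\label{sec:unbounded}

In this section we fix a prime $p$ and prove Theorem~\ref{mt:unbounded}. An object $X$ of a presentable stable $\infty$-category is {\bf $p$-complete} if $\map(Y,X)\simeq0$ whenever $Y/p\simeq0$. For $\CycSp_A$ we always mean this intrinsic notion, not a condition on underlying spectra.

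\subsection{The criterion}

We need the following results of~\cite{AN} about the adjunction $(-)/V\colon\TCart_p\rightleftarrows\CycSp_p\colon\TR(-;p)$. Colimits and truncations in $\TCart_p$ are computed on underlying spectra, $\TR(-;p)$ is $t$-exact, and the counit is an equivalence on bounded below objects (Propositions~3.11, 3.15, and~3.17 and Theorem~3.21 there). For arbitrary $X$, Construction~3.18 of~\cite{AN} gives
\begin{equation}\label{eq:ptypical}
\TR(X;p)=\cdots\times_{(X^{tC_p})^{hC_{p^2}}}X^{hC_{p^2}}\times_{(X^{tC_p})^{hC_p}}X^{hC_p}\times_{X^{tC_p}}X
\end{equation}
and an equivalence of spectra with $S^1$-action
\begin{equation}\label{eq:phi}
\Phi(X):=\fib\big(\TR(X;p)\to X\big)\simeq\fib\big(\TR(X;p)^{hC_p}\to X^{tC_p}\big).
\end{equation}
It also shows that $\TR(X;p)/V\to X$ is an equivalence if and only if $\Phi(X)^{tC_p}\simeq0$.

\begin{lemma}\label{lem:counits}
For $X\in\CycSp_A$, the counit $L\TR(X)\to X$ is an equivalence modulo $p$ if and only if $\TR(X;p)/V\to X$ is.
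\end{lemma}

\begin{proof}
Replace $X$ by $X/p$. By $t$-exactness, $\TR(X)\simeq\colim_k\TR(\tau^\cyc_{\geq-k}X)$. Since $L$ preserves colimits and the counit is an equivalence on bounded below objects, the counit of $X$ is the map $\colim_k\tau^\cyc_{\geq-k}X\to X$. The same argument applies to the $p$-typical adjunction, with truncations formed in $\CycSp_p$.

It remains to compare the truncations. If all primes $q\neq p$ are invertible on $Y$, then $Y^{tC_q}\simeq0$ for these $q$. So $\CycSp\to\CycSp_p$ is an equivalence on the full subcategories of such objects. This equivalence matches the connective objects, and both subcategories are closed under truncation because truncation is additive. Hence the two Whitehead towers of $X$ agree.
\end{proof}

The key step is a converse to the Tate orbit lemma. Its use of duality is suggested by the counterexample in~\cite[Example~I.2.3(ii)]{NS}.

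\begin{proposition}\label{prop:converse}
Suppose that $(Y_{hC_p})^{tC_p}/p\simeq0$ for every $A$-module $Y$ in $\Sp^{BS^1}$. Then $(A^{hC_p})^{tC_p}/p\simeq0$.
\end{proposition}

\begin{proof}
Put $G=C_{p^2}$, and let $\lambda$ be a complex character of $G$ with kernel $C_p$. The unit spheres $S(k\lambda)$ are finite free $G/C_p$-complexes with contractible union. This gives, for any spectrum $Y$ with $G$-action, the standard formulas
\[
(Y^{hC_p})^{tC_p}\simeq\colim_k(Y\otimes S^{k\lambda})^{hG},\qquad(Y_{hC_p})^{tC_p}\simeq\lim_k(Y\otimes S^{-k\lambda})_{hG}[1].
\]
Consider the algebra $A'=A\otimes\map(\Sph/p,\Sph/p)$, which is killed by $p^2$. Let $u_k\in\pi_0(A'\otimes S^{k\lambda})^{hG}$ be the image of $1$ under $S^0\to S^{k\lambda}$. It suffices to show that some $u_k$ is zero. Indeed, the ring $(A'^{\,hC_p})^{tC_p}\simeq(A^{hC_p})^{tC_p}\otimes\map(\Sph/p,\Sph/p)$ is then zero.

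Write $(-)^\vee$ for Brown--Comenetz duality, so that $\pi_0(Z^\vee)=\mathrm{Hom}(\pi_0Z,\QQ/\ZZ)$. Right multiplication on $A'$ makes $Y=(A')^\vee$ a left $A$-module in $\Sp^{BS^1}$. Put
\[
H_k=\pi_0(Y\otimes S^{-k\lambda})_{hG}.
\]
We claim that $H_k\to H_0$ is zero for some $k$; compare~\cite{Emm}. The module $Y^{(\omega)}$ is killed by $p^2$, so the hypothesis gives $((Y^{(\omega)})_{hC_p})^{tC_p}\simeq0$. Hence $1-\mathrm{shift}$ is bijective on $\prod_kH_k^{(\omega)}$, and also on its retract $\prod_kH_k$. If the claim fails, choose for each $k\geq1$ an element $h_k\in H_k$ with nonzero image in $H_0$. Let $y\in\prod_kH_k^{(\omega)}$ have $y_0=0$, and let $y_k$ be $h_k$ placed in the $k$th summand. Solve $(1-\mathrm{shift})x=y$. In the $j$th summand, the unique solution consists of the images of $h_j$ in $H_k$ for $k\leq j$, and is zero for $k>j$. So every component of $x_0\in H_0^{(\omega)}$ is nonzero, which is impossible in a direct sum. This proves the claim.

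Write $EG$ as an increasing union of finite free $G$-complexes $U_m$, and put $Z_{m,k}=\map(\Sigma^\infty_+U_m,A'\otimes S^{k\lambda})$. The $G$-norms of $Z_{m,k}$ and of $Z_{m,k}^\vee\simeq Y\otimes S^{-k\lambda}\otimes\Sigma^\infty_+U_m$ are equivalences. Thus $(Z_{m,k}^\vee)_{hG}\simeq(Z_{m,k}^{hG})^\vee$, and
\[
H_k\cong\colim_m\mathrm{Hom}\big(\pi_0Z_{m,k}^{hG},\QQ/\ZZ\big),
\]
compatibly in $k$. Take $k$ as in the claim, and let $\chi$ be a character of $\pi_0Z_{m,k}^{hG}$. Its class maps to zero in $H_0$, so $\chi$ vanishes on the image of $\pi_0Z_{m',0}^{hG}$ for some $m'\geq m$. Evaluating at $1$ shows that $\chi$ kills the restriction of $u_k$ to $U_m$. Since $\chi$ was arbitrary, $u_k$ restricts to zero on every $U_m$.

The mapping telescope of the $U_m$ is a model for $EG$. It is the union of two subcomplexes, equivalent to the disjoint unions of the $U_m$ over even and over odd $m$. The class $u_k$ vanishes on both, so its cup square $u_{2k}$ is zero.
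\end{proof}

\begin{theorem}\label{thm:unbounded}
The following are equivalent:
\begin{enumerate}
\item[{\rm (a)}] $\TR\colon\CycSp_A\to\Mod_E$ is fully faithful on $p$-complete objects;
\item[{\rm (b)}] $\TR(X;p)/V\to X$ is an equivalence modulo $p$ for all $X\in\CycSp_A$;
\item[{\rm (c)}] $(A^{tC_p})^{tC_p}/p\simeq0$;
\item[{\rm (d)}] every $A$-module in $\Sp^{BS^1}$ satisfies $\Tp$.
\end{enumerate}
If they hold, then $\TR$ is an equivalence from the $p$-complete objects of $\CycSp_A$ to the $p$-complete $E$-modules $M$ for which $M\to M^\wedge_V$ is an equivalence modulo $p$.
\end{theorem}

\begin{proof}
The functor $\TR$ preserves $p$-complete objects, and on these its left adjoint is the $p$-completion of $L$. So (a) holds if and only if $L\TR(X)\to X$ is an equivalence modulo $p$ for all $p$-complete $X$. Since completion does not change $X/p$, we may equally ask this for all $X$. Thus (a) and (b) are equivalent by Lemma~\ref{lem:counits}. Recall that (b) says that $\Phi(X)^{tC_p}/p\simeq0$ for all $X$.

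Assume (b), and let $Y$ be an $A$-module in $\Sp^{BS^1}$. Give $Y$ the zero Frobenius maps, and let $X=A\otimes Y$ be the free $A$-module on the resulting cyclotomic spectrum. The Frobenius of $X$ is equivariantly null, so~\eqref{eq:ptypical} gives
\[
\Phi(X)\simeq\prod_{j\geq0}(X_{hC_p})^{hC_{p^j}}.
\]
Each factor is an equivariant retract of $\Phi(X)$, so $X$ satisfies $\Tp$. So does $Y$, which is a retract of $X$ in $\Sp^{BS^1}$. This proves (d).

Since $A$ is connective, the Tate orbit lemma gives $(A^{hC_p})^{tC_p}\simeq(A^{tC_p})^{tC_p}$. So (d) implies (c) by Proposition~\ref{prop:converse}.

Assume (c). The functor $\TR(-;p)\colon\CycSp\to\Sp^{BS^1}$ is lax symmetric monoidal, since~\eqref{eq:ptypical} is a limit of lax symmetric monoidal functors and transformations. Hence $\TR(X;p)$ is a module over $B=\TR(A;p)$. The algebra $B$ is connective and $\Phi(A)^{tC_p}\simeq0$, so
\begin{equation}\label{eq:B}
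(B^{hC_p})^{tC_p}\simeq(B^{tC_p})^{tC_p}\simeq(A^{tC_p})^{tC_p}.
\end{equation}
Thus $p$ is a unit in all three rings. By~\eqref{eq:phi}, $\Phi(X)^{tC_p}$ is the fiber of a map from $(\TR(X;p)^{hC_p})^{tC_p}$ to $(X^{tC_p})^{tC_p}$. The source is a module over the first ring and the target is a module over the last, so both vanish modulo $p$. This proves (b).

Finally, under these conditions a $p$-complete module $M$ is in the image if and only if $M\to\TR(LM)$ is an equivalence modulo $p$. By (d) and Lemma~\ref{lem:unit}, this is the stated condition.
\end{proof}

\subsection{Modules over $\THH(\ZZ)$}

Condition (c) fails for $A=\Sph$, since $(\Sph^{tC_p})^{tC_p}\simeq\Sph^\wedge_p$ by the Segal conjecture. It passes from $A$ to any algebra under $A$. To verify it for $\THH(\ZZ)$, we use the case $n=0$ of a theorem of Hahn and Wilson~\cite[Theorem~G]{HW}: if $F$ is a finite $p$-local complex of type $2$, then $F\otimes\TR(\THH(\ZZ_{(p)});p)$ is bounded. Reduction of $\THH(\ZZ)$ modulo $(p,v_1)$ is used to control Tate constructions in a different setting in~\cite[Section~5]{Mao}.

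\begin{theorem}\label{thm:integers}
The conditions of Theorem~\ref{thm:unbounded} hold for $A=\THH(\ZZ)$ at every prime $p$.
\end{theorem}

\begin{proof}
Put $B=\TR(A;p)$ and $D=(A^{tC_p})^{tC_p}$, and let $F$ be a finite $p$-local complex of type $2$ with trivial action. Since $F\otimes A\simeq F\otimes\THH(\ZZ_{(p)})$, the spectrum $Y=F\otimes B$ is bounded above and below. The Tate orbit and Tate fixpoint lemmas~\cite[Lemmas~I.2.1 and~I.2.2]{NS} give $(Y_{hC_p})^{tC_p}\simeq0$ and $(Y^{hC_p})^{tC_p}\simeq0$. Using~\eqref{eq:B}, we get $F\otimes D\simeq(Y^{tC_p})^{tC_p}\simeq0$.

The maps of ring spectra
\[
\ZZ\to A\xrightarrow{\varphi_p}A^{tC_p}\xrightarrow{\varphi_p^{tC_p}}D
\]
make $D$ a $\ZZ$-module, so $F\otimes D\simeq(F\otimes\ZZ)\otimes_\ZZ D$. The homology of $F$ is a nonzero finite $p$-group, so $F\otimes\ZZ$ has a shift of some $\ZZ/p^i$ with $i\geq1$ as a summand. Hence $D/p^i\simeq0$, and so $D/p\simeq0$.
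\end{proof}

\begin{example}
Even over $\THH(\ZZ)$, one cannot drop both boundedness and completion. Let $X=\prod_p\THH(\FF_p)[-2p]$, the product being over all primes. Each prime $q$ is invertible on all factors but one, so $(-)^{tC_q}$ preserves this product. It is therefore computed on underlying spectra~\cite[Proposition~II.1.5]{NS}.

Each $\THH(\FF_p)$ lies in the heart, by~\cite[Theorem~2]{AN} and the comparison in the proof of Lemma~\ref{lem:counits}. So $\TR(X)$ is a product of Eilenberg--Mac~Lane spectra in distinct degrees, and this product is also their sum. It follows that $L\TR(X)\simeq\bigoplus_p\THH(\FF_p)[-2p]$. By B\"okstedt's theorem $\pi_{2p}\THH(\FF_p)\cong\FF_p$, so on $\pi_0$ the counit is the inclusion $\bigoplus_p\FF_p\to\prod_p\FF_p$. Thus $\TR$ is not fully faithful on all of $\CycSp_{\THH(\ZZ)}$.
\end{example}

\end{document}
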